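\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dom}{dom}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathring{\mathcal{M}}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[A short proof of the Feynman-Kac-It\^o formula]{A short proof of the Feynman-Kac-It\^o formula for symmetric Markov processes}
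\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hinz attached two magnetic energy forms to a conservative symmetric Markov process. One is a small time limit, the other is the closed form of a Feynman-Kac-It\^o semigroup. He showed that the second extends the first for Feller processes with a carr\'e du champ and a jump kernel. We prove this by comparing the phases in the two definitions, without using It\^o's formula. The argument needs none of the three hypotheses and applies to all square integrable magnetic potentials. We also recover the formula for the Hamiltonian and correct a statement about its domain.
\end{abstract}
\maketitle

\section{Introduction}\label{S:Intro}

A magnetic potential $a$ and an electric potential $v$ on $\mathbb{R}^n$ give rise to the energy
\[\cE^{a,v}(f)=\frac12\int_{\mathbb{R}^n}|(\nabla+ia)f|^2dx+\int_{\mathbb{R}^n}|f|^2v\,dx.\]
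The \emph{Feynman-Kac-It\^o formula} says that the semigroup of this form is
\begin{equation}\label{E:FKI}
P_t^{a,v}f(x)=\EE_x\big[e^{iS_t-\int_0^tv(Y_s)ds}f(Y_t)\big],
\end{equation}
where $Y$ is Brownian motion and $S_t$ is the Stratonovich integral of $a$ along $Y([0,t])$. We refer to \cite{BHL00, Simon79} for Euclidean spaces and domains, to \cite{G12} for manifolds and to \cite{GKS} for graphs.

Hinz \cite{H} extended this to conservative $\mu$-symmetric Hunt processes $Y$, possibly with jumps. In his setting $a$ belongs to the Hilbert space $\cH$ of $1$-forms of Cipriani and Sauvageot \cite{CS03}, and $S_t$ is defined through Nakao's calculus \cite{N85}. Formula (\ref{E:FKI}) then defines a self-adjoint semigroup, hence a closed form $\cQ^{a,v}$. A \emph{magnetic energy} $\cE^{a,v}$ is defined separately, in terms of the transition kernels of $Y$. The main result, \cite[Theorems 9.1 and 9.2]{H}, computes the Hamiltonian and shows that $\cQ^{a,v}$ is a closed extension of $\cE^{a,v}$, considered on a space $\cC_L$ of test functions. It assumes that $Y$ is Feller and has a carr\'e du champ and a jump kernel, and that $a$ has a square integrable divergence. The proof there first finds the Hamiltonian, by It\^o's formula for semimartingales with jumps and the L\'evy system formula. It also needs the jumps of $S$, \cite[Theorem 7.2]{H}, and the representation of Nakao's operator by time reversal due to Chen, Fitzsimmons, Kuwae and Zhang, \cite[Theorem 3.6]{CFKZ}.

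We compare the two forms directly. For $v=0$ they are
\begin{align*}
\cQ^{a,0}(f)&=\lim_{t\to0}\frac1{2t}\EE_\mu\big|e^{iS_t}f(Y_t)-f(Y_0)\big|^2,\\
\cE^{a,0}(f)&=\lim_{b\to a}\lim_{t\to0}\frac1{2t}\EE_\mu\big|e^{ib(Y_0,Y_t)}f(Y_t)-f(Y_0)\big|^2,
\end{align*}
where $b$ runs through elementary $1$-forms, which are functions of two points. Only the phases differ, and It\^o's isometry gives
\begin{equation}\label{E:keyintro}
\lim_{t\to0}\frac1{2t}\EE_\mu\big|S_t-b(Y_0,Y_t)\big|^2=\|a-b\|_\cH^2 .
\end{equation}
So for bounded $f$ the forms agree because $|e^{i\alpha}-e^{i\beta}|\le|\alpha-\beta|$. This is Theorem \ref{T:forms}. It holds without any of the assumptions just listed, and its proof uses none of the four tools just listed. Identity (\ref{E:keyintro}) also yields the self-adjointness of (\ref{E:FKI}) and the Beurling-Deny formula for $\cE^{a,v}$. The Hamiltonian is then obtained by multiplying out the form, Theorem \ref{T:Ham}. No result of \cite{H} is used.

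One assertion of \cite[Theorem 9.2]{H} is false as stated, namely that $\cC_L$ always lies in the $L^2$-domain of the Hamiltonian, see Example \ref{Ex:counter}. We prove that $\cC_L$ lies in the $L^1$-domain, and we determine which of its elements lie in the $L^2$-domain.

Several of the ideas are old. Replacing a short line integral by a function of its end points is Feynman's midpoint rule, and Riemann sums for integrals along symmetric Markov processes appear in \cite{CFKZ, Ku10, N85}. Computing the form of a transformed semigroup as a small time limit is customary for real multiplicative functionals, \cite{CZ02}, \cite[Chapter 6]{FOT}. That $S$ changes sign under time reversal is due to Fitzsimmons \cite{Fi95} for diffusions and to \cite{CFKZ, H} in general. Our proof of it adapts Nakao's uniqueness argument, \cite[Theorem 2.2]{N85}. Closability of magnetic forms on fractals was obtained by perturbation theory in \cite{HR16, HT13}. Recently Misumi \cite{Mi26} constructed stochastic parallel transports from closed forms with dominated semigroups. There the closed form is given, whereas here the transport $e^{iS_t}$ is given and its form has to be identified.

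Section \ref{S:Dforms} fixes the setting and states the textbook facts we use. In Section \ref{S:line} we prove (\ref{E:keyintro}) and apply it to time reversal. Sections \ref{S:energy} and \ref{S:FKI} introduce the two forms, and Section \ref{S:Ident} identifies them.

\section{Dirichlet forms and $1$-forms}\label{S:Dforms}

Throughout, $X$ is a locally compact separable metric space, $\mu$ is a Radon measure with full support, $L^p:=L^p(X,\mu)$, and $(\cE,\cF)$ is a conservative regular Dirichlet form on $L^2$ with generator $L$. Its Hunt process $Y$ is realized on the canonical path space, and $P_tf(x):=\EE_x[f(Y_t)]$. The measure $\PP_\mu=\int\PP_x\,\mu(dx)$ is invariant under the shifts $\theta_t$. All spaces are complexified. Sesquilinear expressions are linear in the first argument, a repeated argument is written once, and $\langle f,g\rangle:=\int f\overline g\,d\mu$.

Elements of $\cF$ are represented by quasi-continuous Borel functions, and $\cF_b$ is the algebra of all bounded such functions. We put $\cC:=\cF\cap C_c(X)$ and $\cD:=\cF_b+\mathbb{C}\mathbf{1}$. For a random variable $Z$ and a function $F$ on $X\times X$ let
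\[\|Z\|_t^2:=\frac1{2t}\EE_\mu|Z|^2\quad\text{and}\quad\|F\|_t:=\|F(Y_0,Y_t)\|_t .\]
With $df(x,y):=f(y)-f(x)$ we have $\|df\|_t^2=\frac1t\langle f-P_tf,f\rangle$ for $f\in L^2$. As $t\downarrow0$ this increases to $\cE(f)$ if $f\in\cF$, and to $+\infty$ otherwise. We use the following facts.

\begin{enumerate}
\item[(A)] The martingale additive functionals of finite energy $\mathbf{e}(M)=\lim_{t\to0}\|M_t\|_t^2$ form a Hilbert space $\cM$. For $u\in\cF$ and quasi every (q.e.) $x$, the process $u(Y_t)$ is $\PP_x$-a.s.\ right continuous and
\[u(Y_t)-u(Y_0)=M^u_t+N^u_t,\]
where $M^u\in\cM$ and $N^u$ is a continuous additive functional with $\|N^u_t\|_t\to0$. See \cite[Theorems 4.2.2, 5.2.1 and 5.2.2]{FOT}.

\item[(B)] The \emph{energy measure} $\Gamma(u)$, half the Revuz measure of $\langle M^u\rangle$, has mass $\cE(u)$ and charges no set of zero capacity. For bounded Borel $h$ and $k$,
\begin{equation}\label{E:Revuz}
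\EE_\mu\Big[h(Y_0)\int_0^tk(Y_s)\,d\langle M^u\rangle_s\Big]=2\int_0^t\int_Xk\,P_sh\,d\Gamma(u)\,ds .
\end{equation}
For $g,h\in\cD$ the It\^o integrals $(g\bullet M^u)_t=\int_0^tg(Y_{s-})\,dM^u_s$ are in $\cM$, and $\mathbf{e}(g\bullet M^u,h\bullet M^w)=\int g\overline h\,d\Gamma(u,w)$. See \cite[Theorem 5.1.3, Sections 5.2 and 5.6]{FOT} and \cite[Lemma 2.3]{Ku10}.

\item[(C)] Let $J$ be the jump measure, a symmetric Radon measure on $X\times X\setminus\diag$. Then $\Gamma(u)(B)=\Gamma_c(u)(B)+\int_{B\times X}|du|^2dJ$ for Borel sets $B$. The strongly local part $\Gamma_c(u)$ is nonnegative, and $\Gamma_c(uw,h)=u\,\Gamma_c(w,h)+w\,\Gamma_c(u,h)$ for $u,w,h\in\cF_b$. See \cite[Sections 3.2 and 5.3]{FOT}.
\end{enumerate}
For constant $u$ we set $M^u=0$ and $\Gamma(u)=\Gamma_c(u)=0$.

We recall the space of $1$-forms, \cite{CS03, HRT}. Regard $\cD\otimes\cD$ as an algebra of functions on $X\times X$, with $(g\otimes u)(x,y)=g(x)u(y)$, and write $F^\circ(x):=F(x,x)$. The ideal $\Omega^1:=\{F\in\cD\otimes\cD:F^\circ=0\}$ of \emph{elementary $1$-forms} is spanned by the functions $g\,du:=g\otimes u-gu\otimes\mathbf{1}$. Let $\cH$ be the completion of $\cD\otimes\cD$, modulo null vectors, for
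\[\langle g\otimes u,h\otimes w\rangle_\cH:=\int_Xg\overline h\,d\Gamma(u,w).\]
The common class of $g\otimes u$ and $g\,du$ is denoted by $g\partial u$. We use the same letter for $b\in\Omega^1$ and its class, and call $a\in\cH$ \emph{real} if it is a limit of real valued $b\in\Omega^1$. Since $\cC$ is dense in $\cF$ and in each $L^2(\Gamma(u))$, the elements $g\partial u$ with $g,u\in\cC$ already span a dense subspace. The map $\partial$ extends to $\cF$ by continuity, and $\partial^\ast$ denotes its adjoint as an operator from $L^2$ to $\cH$.

The same construction with $\Gamma_c$ gives a space $\cH_c$, generated by elements $g\partial_cu$. Multiplication by $h\in\cD$, defined by $h(g\partial_cu)=hg\,\partial_cu$, has norm at most $\|h\|_{\sup}$. The rule $\Gamma_c(g\partial_cu,h\partial_cw):=g\overline h\,\Gamma_c(u,w)$ extends, continuously in total variation, to measures $\Gamma_c(\omega,\eta)$ with $\langle g\omega,h\eta\rangle_{\cH_c}=\int g\overline h\,d\Gamma_c(\omega,\eta)$ for $\omega,\eta\in\cH_c$. By (C) we have the Leibniz rule $\partial_c(uw)=u\partial_cw+w\partial_cu$, and $g\partial u\mapsto(g\partial_cu,g\,du)$ extends to an isometry
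\[\cH\to\cH_c\oplus L^2(J),\qquad a\mapsto(a_c,a_j).\]
Note that $b_j=b$ for $b\in\Omega^1$. The \emph{magnetic potentials} are the real elements of
\[\cH_a:=\{\omega\in\cH:\ \omega_j(x,y)=-\omega_j(y,x)\ \ J\text{-a.e.}\}.\]

\begin{remark}
In \cite{H} the two variables are initially in the opposite order, $df(x,y)=f(x)-f(y)$. Our order is the one for which the line integral jumps by $a_j(Y_{t-},Y_t)$, as required in \cite[Sections 7 and 9]{H}. To see this take $a=\partial u$, for which $S_t=u(Y_t)-u(Y_0)$.
\end{remark}

\begin{lemma}\label{L:algebra}\mbox{}
\begin{enumerate}
\item[(i)] For $F\in\cD\otimes\cD$ and $b\in\Omega^1$ we have $(Fb)_c=F^\circ b_c$.
\item[(ii)] Every real $a\in\cH_a$ is a limit of real antisymmetric functions in $\Omega^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $F=h\otimes w$ and $b=g\,du$ we have $(Fb)_c=hg(\partial_c(uw)-u\partial_cw)=hw\,b_c$, which gives (i). Put $\check b(x,y):=-b(y,x)$. If $b=g\,du$, then $\check b=(\mathbf{1}\otimes g)\,du$. Hence $\check b_c=b_c$ for all $b\in\Omega^1$ by (i). As $J$ is symmetric, $\|a-\check b\|_\cH=\|a-b\|_\cH$ for $a\in\cH_a$. So $\frac12(b+\check b)$ is at least as close to $a$ as $b$ is.
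\end{proof}

\section{Stratonovich line integrals and time reversal}\label{S:line}

By (B), $\Theta(g\partial u):=g\bullet M^u$ extends to a linear isometry $\Theta:\cH\to\cM$. Given $a\in\cH$, let $w\in\cF$ be the solution of
\begin{equation}\label{E:w}
\cE(w,h)+\langle w,h\rangle=\langle a,\partial h\rangle_\cH,\quad h\in\cF.
\end{equation}
Nakao's divergence of $\Theta(a)$, see \cite{N85} or \cite[(1.4) and (1.5)]{CFKZ}, and the \emph{line integral} of $a$, \cite[Definition 6.1]{H}, are the additive functionals
\[\Lambda_t:=N^w_t-\int_0^tw(Y_s)\,ds\quad\text{and}\quad S_t=\int_{Y([0,t])}a:=\Theta(a)_t+\Lambda_t .\]
They are real if $a$ is. Since $\EE_\mu|\int_0^tw(Y_s)ds|^2\le t^2\|w\|_{L^2}^2$, we have $\|\Lambda_t\|_t\to0$. In particular $S_t\in L^2(\PP_\mu)$ for small $t$, and by additivity for all $t$. The next lemma is the main step.

\begin{lemma}\label{L:key}
For $a\in\cH$ and $b\in\Omega^1$ we have
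\[\lim_{t\to0}\|S_t-b(Y_0,Y_t)\|_t=\|a-b\|_\cH.\]
In particular, $\|S_t\|_t\to\|a\|_\cH$ and $\|b\|_t\to\|b\|_\cH$.
\end{lemma}

\begin{proof}
We know that $\|\Theta(a-b)_t\|_t\to\|a-b\|_\cH$ and $\|\Lambda_t\|_t\to0$. It remains to show that $\|\Theta(b)_t-b(Y_0,Y_t)\|_t\to0$. By linearity we may take $b=g\,du$ with real $g\in\cD$ and $u\in\cF_b$. Then
\[\Theta(b)_t-b(Y_0,Y_t)=\int_0^t\big(g(Y_{s-})-g(Y_0)\big)\,dM^u_s-g(Y_0)N^u_t,\]
and $\|g(Y_0)N_t^u\|_t\to0$ because $g$ is bounded. To the integral we apply It\^o's isometry, in which $Y_{s-}$ may be replaced by $Y_s$ as $\langle M^u\rangle$ is continuous. Expanding the square and using (\ref{E:Revuz}), we find that its squared $\|\cdot\|_t$-norm is
\[\frac1{2t}\EE_\mu\int_0^t\big(g(Y_s)-g(Y_0)\big)^2d\langle M^u\rangle_s=\frac1t\int_0^t\int_X\EE_x\big[(g(x)-g(Y_s))^2\big]\,\Gamma(u)(dx)\,ds.\]
The inner expectation is bounded, and by (A) it tends to $0$ as $s\to0$ for q.e.\ $x$. Since $\Gamma(u)$ is finite and charges no set of zero capacity, bounded convergence finishes the proof.
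\end{proof}

The time reversal $r_t$ is given by $Y_s\circ r_t=Y_{(t-s)-}$ for $0\le s\le t$, where $Y_{0-}:=Y_0$. For fixed $s$ this equals $Y_{t-s}$ $\PP_\mu$-a.e. By symmetry and conservativeness, $(Y_s)_{s\le t}$ and $(Y_{t-s})_{s\le t}$ have the same finite dimensional distributions under $\PP_\mu$. So $r_t$ preserves $\PP_\mu$ on $\sigma(Y_s:s\le t)$. We take $S_t$ in a version measurable for this $\sigma$-algebra, and identities between random variables are meant $\PP_\mu$-a.e.

\begin{lemma}\label{L:odd}
If $a\in\cH_a$ is real, then $S_t\circ r_t=-S_t$ for every $t>0$.
\end{lemma}

\begin{proof}
Put $A_t:=S_t+S_t\circ r_t$. Composing $S_{t+s}=S_s+S_t\circ\theta_s$ with $r_{t+s}$ gives $S_{t+s}\circ r_{t+s}=S_s\circ r_s\circ\theta_t+S_t\circ r_t$. Hence $A_{t+s}=A_t+A_s\circ\theta_t$.

If $b\in\Omega^1$ is antisymmetric, then $A_t=R_t+R_t\circ r_t$ with $R_t:=S_t-b(Y_0,Y_t)$. Thus $\limsup_{t\to0}\|A_t\|_t\le2\|a-b\|_\cH$ by Lemma \ref{L:key}, and $\|A_t\|_t\to0$ by Lemma \ref{L:algebra}(ii).

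Next let $h\in\cF$ be real. Reversing time in the second summand of $A_t$,
\[\frac1{2t}\EE_\mu[h(Y_0)A_t]=\frac1t\EE_\mu[h(Y_0)S_t]+\frac1{2t}\EE_\mu\big[(h(Y_t)-h(Y_0))S_t\big].\]
As $\EE_x[S_t]=(P_tw-w-\int_0^tP_sw\,ds)(x)$, the first term tends to $-\langle a,\partial h\rangle_\cH$ by (\ref{E:w}). The second tends to $\mathbf{e}(M^h,\Theta(a))=\langle a,\partial h\rangle_\cH$ by (A). Therefore $\phi(t):=\EE_\mu[h(Y_0)A_t]$ is $o(t)$. Now
\[\phi(t+s)-\phi(t)=\EE_\mu[(P_th)(Y_0)A_s].\]
This is at most $\|h\|_{L^2}\|A_s\|_{L^2(\PP_\mu)}$ in modulus, and it is $o(s)$ because $P_th\in\cF$. So $\phi$ is continuous with right derivative zero, and $\phi\equiv0$. It follows that $\EE_x[A_t]=0$ for $\mu$-a.e.\ $x$. By the Markov property the summands of $A_t=\sum_{k=0}^{n-1}A_{t/n}\circ\theta_{kt/n}$ are then orthogonal in $L^2(\PP_\mu)$. Hence $\|A_t\|_t=\|A_{t/n}\|_{t/n}$, which tends to $0$ as $n\to\infty$.
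\end{proof}

\section{Magnetic energies}\label{S:energy}

For a real function $b$ on $X\times X$ let $d_bf(x,y):=e^{ib(x,y)}f(y)-f(x)$. Then
\begin{equation}\label{E:Lip}
|d_bf-d_{b'}f|\le\|f\|_{\sup}\,|b-b'| .
\end{equation}
Following \cite[Section 4]{H}, the \emph{magnetic energy} of $f\in\cF_b$ is defined first for real $b\in\Omega^1$ and then for real $a\in\cH$ by
\begin{equation}\label{E:defE}
\cE^b(f):=\lim_{t\to0}\|d_bf\|_t^2\quad\text{and}\quad\cE^a(f):=\lim_n\cE^{b_n}(f),
\end{equation}
where the $b_n\in\Omega^1$ are real and converge to $a$. To evaluate these limits, write $(\partial_c+ia_c)f:=\partial_cf+ifa_c$ and
\[\partial_af:=\big((\partial_c+ia_c)f,\ d_{a_j}f\big)\in\cH_c\oplus L^2(J).\]

\begin{lemma}\label{L:BD}
The limits in (\ref{E:defE}) exist, and $\cE^a(f)=\|\partial_af\|^2$.
\end{lemma}

\begin{proof}
Let $b\in\Omega^1$ be real. Truncating the exponential series in $d_bf$ gives
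\[F_n:=df+ib\,(\mathbf{1}\otimes f)\sum_{k=0}^n\frac{(ib)^k}{(k+1)!}\in\Omega^1 .\]
As $b$ and $f$ are bounded, $|d_bf-F_n|\le\varepsilon_n|b|$ with constants $\varepsilon_n\to0$. By Lemma \ref{L:algebra}(i), $(F_n)_c=(\partial_c+ib_c)f$ for every $n$. Consequently
\[\big|\|d_bf\|_t-\|F_n\|_t\big|\le\varepsilon_n\|b\|_t\quad\text{and}\quad\big|\|\partial_bf\|-\|F_n\|_\cH\big|\le\varepsilon_n\|b\|_\cH .\]
Letting $t\to0$ by means of Lemma \ref{L:key}, and then $n\to\infty$, we get $\|d_bf\|_t\to\|\partial_bf\|$. Finally, $\|\partial_af-\partial_bf\|\le\|f\|_{\sup}\|a-b\|_\cH$ by (\ref{E:Lip}).
\end{proof}

Polarization gives $\cE^a(f,g)=\langle\partial_af,\partial_ag\rangle_{\cH_c\oplus L^2(J)}$. For a real Borel function $v$ we set
\[\cE^{a,v}(f,g):=\cE^a(f,g)+\langle vf,g\rangle,\qquad f,g\in\cF_b^v:=\cF_b\cap L^2(|v|\mu).\]
If $v$ is locally integrable, then $\cC\subset\cF_b^v$.

\section{Feynman-Kac-It\^o semigroups}\label{S:FKI}

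From now on $a\in\cH_a$ is real and $v$ is \emph{admissible}. By this we mean that $v$ is a real Borel function, bounded below, such that $V_t:=\int_0^tv(Y_s)ds\to0$ $\PP_\mu$-a.e.\ as $t\to0$. The last condition holds if $v$ is locally integrable, because paths initially stay in a compact set, and $\EE_\mu\int_0^t|v\mathbf{1}_K|(Y_s)ds=t\int_K|v|\,d\mu<\infty$ for compact $K$. Define $P_t^{a,v}$ by (\ref{E:FKI}). Adding a constant $c$ to $v$ multiplies $P^{a,v}_t$ by $e^{-ct}$, so \emph{in all proofs we assume $v\ge0$}.

\begin{lemma}\label{L:semigroup}
The operators $P^{a,v}_t$ are bounded on $L^\infty$ and form strongly continuous semigroups on $L^1$ and $L^2$. We have $\langle P_t^{a,v}f,g\rangle=\langle f,P_t^{a,v}g\rangle$ for $f,g\in L^2$, and also for $f\in L^1$ and $g\in L^\infty$.
\end{lemma}

\begin{proof}
Since $|P_t^{a,v}f|\le P_t|f|$, the operators are contractions on each $L^p$. The semigroup law follows from the Markov property and the additivity of $S$ and $V$. By Lemma \ref{L:odd} the weight $Z_t:=e^{iS_t-V_t}$ satisfies $Z_t\circ r_t=\overline{Z_t}$. This gives the symmetry, $\EE_\mu[Z_tf(Y_t)\overline{g(Y_0)}]=\EE_\mu[f(Y_0)\overline{Z_tg(Y_t)}]$. For $p=1,2$ it also gives
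\[\|P_t^{a,v}f-P_tf\|_{L^p}^p\le\EE_\mu\big[|Z_t-1|^p|f(Y_t)|^p\big]=\EE_\mu\big[|Z_t-1|^p|f(Y_0)|^p\big],\]
which tends to $0$ by dominated convergence. So strong continuity is inherited from $(P_t)$.
\end{proof}

\begin{remark}\label{R:admissible}
The condition $V_t\to0$ is also necessary for strong continuity, because in the same way $\|P_t^{a,v}f\|_{L^2}^2\le\EE_\mu[e^{-2V_t}|f(Y_0)|^2]$.
\end{remark}

Let $-H^{a,v}$ and $-H_1^{a,v}$ be the generators on $L^2$ and $L^1$. The \emph{Hamiltonian} $H^{a,v}$ is self-adjoint and $H^{a,v}\ge\inf v$. By the spectral theorem its closed form is
\begin{equation}\label{E:defQ}
\cQ^{a,v}(f)=\lim_{t\to0}\frac1t\langle f-P_t^{a,v}f,f\rangle,\quad f\in L^2,
\end{equation}
with the value $+\infty$ exactly for $f\notin\dom\cQ^{a,v}$. The limit is increasing, so $\cQ^{a,v}$ is lower semicontinuous on $L^2$. The electric potential splits off by the usual monotone convergence argument for forms, cf.\ \cite{Simon78}.

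\begin{lemma}\label{L:electric}
For all $f\in L^2$ we have $\cQ^{a,v}(f)=\cQ^{a,0}(f)+\int_X|f|^2v\,d\mu$.
\end{lemma}

\begin{proof}
If $v$ is bounded, then $1-e^{-V_t}=V_t+O(t^2)$ uniformly, and the Markov property gives
\[\langle P_t^{a,0}f-P_t^{a,v}f,f\rangle=\int_0^t\langle vP_{t-s}^{a,0}f,P_s^{a,0}f\rangle\,ds+O(t^2)=t\langle vf,f\rangle+o(t),\]
as required. In general write $\cQ^n$ and $P^n_t$ for the objects belonging to $a$ and $v\wedge n$. Then $P_t^nf\to P_t^{a,v}f$ in $L^2$ by dominated convergence. For $m\ge n$ the bounded case and the inequalities $\lambda e^{-2t\lambda}\le\frac1t(1-e^{-t\lambda})\le\lambda$, $\lambda\geq 0$, show that
\[\cQ^n(P^m_tf)\le\cQ^m(P_t^mf)\le\frac1t\langle f-P^m_tf,f\rangle\le\cQ^m(f).\]
Let $m\to\infty$ and then $t\to0$. By lower semicontinuity, $\cQ^n(f)\le\cQ^{a,v}(f)\le\lim_m\cQ^m(f)$. Now let $n\to\infty$.
\end{proof}

\section{Identification and closability}\label{S:Ident}

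The first theorem needs no further hypotheses on the process or the potentials.

\begin{theorem}\label{T:forms}
Let $(\cE,\cF)$ be a conservative regular Dirichlet form, let $a\in\cH_a$ be real and let $v$ be admissible. Then $\dom\cQ^{a,v}\cap L^\infty=\cF_b^v$ and
\[\cQ^{a,v}(f,g)=\cE^{a,v}(f,g),\quad f,g\in\cF_b^v.\]
In particular, if $v$ is locally integrable and bounded below, then $\cQ^{a,v}$ is a closed extension of $(\cE^{a,v},\cC)$.
\end{theorem}

To describe the Hamiltonian we adopt the hypotheses of \cite[Theorem 9.1]{H}. The form $(\cE,\cF)$ has a \emph{carr\'e du champ} if $\Gamma(u)\ll\mu$ for all $u\in\cC$. By approximation all measures $\Gamma_c(\omega,\eta)$ then have densities in $L^1$, which we denote by the same symbols. The potentials considered in \cite{H} are $a=\partial u+\eta$ with $u\in\dom L$ and $\eta\in\ker\partial^\ast$. They lie in $\dom\partial^\ast$, with $\partial^\ast a=-Lu$. Let
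\[\cD_L:=\{f\in\dom L\cap L^1\cap L^\infty:\ Lf\in L^1\}.\]
If $(P_t)$ is Feller, let $\cC_L$ be the intersection of $\cC$ with the domain of its generator on $C_0(X)$.

\begin{theorem}\label{T:Ham}
In the situation of Theorem \ref{T:forms} suppose that there is a carr\'e du champ, that $J(d(x,y))=\frac12n(x,dy)\mu(dx)$ with a kernel $n$, and that $a\in\dom\partial^\ast$.
\begin{enumerate}
\item[(i)] If $f\in\cD_L$ and $vf\in L^1$, then $f\in\dom H_1^{a,v}$, and for all $g\in\cF_b$
\begin{multline}\label{E:weak}
\langle H_1^{a,v}f,g\rangle=\langle(\partial_c+ia_c)f,(\partial_c+ia_c)g\rangle_{\cH_c}\\
+\int_X\int_X\big(f(x)-e^{ia_j(x,y)}f(y)\big)n(x,dy)\,\overline{g(x)}\,\mu(dx)+\langle vf,g\rangle .
\end{multline}
With $\rho:=(1+ia_j-e^{ia_j})(\mathbf{1}\otimes f)-ia_j\,df$ we have
\begin{equation}\label{E:pointwise}
H_1^{a,v}f=-Lf+i(\partial^\ast a)f-2i\Gamma_c(\partial_cf,a_c)+\Gamma_c(a_c)f+\int_X\rho(\cdot,y)\,n(\cdot,dy)+vf,
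\end{equation}
and each summand is in $L^1$.
\item[(ii)] Such an $f$ is in $\dom H^{a,v}$ if and only if the function (\ref{E:pointwise}) is in $L^2$. In this case $H^{a,v}f=H_1^{a,v}f$.
\item[(iii)] If $(P_t)$ is Feller, then $\cC_L\subset\cD_L$. So for locally integrable $v$, statements (i) and (ii) apply to every $f\in\cC_L$.
\end{enumerate}
\end{theorem}

The double integral in (\ref{E:weak}) need not converge absolutely, even for $a=0$ and stable processes. It is a principal value, that is, the limit of the integrals over symmetric sets of finite $J$-measure that increase to $X\times X\setminus\diag$. The proof shows that the limit exists and does not depend on the sets. If each summand is read as a functional of $g$, then (\ref{E:weak}) is the formula of \cite[Theorem 9.2]{H},
\[H_1^{a,v}f=(\partial_c+ia_c)^\ast(\partial_c+ia_c)f+\int_X\big(f(\cdot)-e^{ia_j(\cdot,y)}f(y)\big)n(\cdot,dy)+vf .\]

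\begin{remark}
Admissibility and the condition $vf\in L^1$ are implicit in \cite[Theorem 9.1]{H}. Without the first there is no Hamiltonian (Remark \ref{R:admissible}), and without the second $\langle vf,g\rangle$ is not an $L^1$-$L^\infty$ pairing. The form $\cE^{a,v}$ is defined there for locally integrable $v$. Since $\cC_L\subset\cC$, Theorems \ref{T:forms} and \ref{T:Ham} therefore contain \cite[Theorems 9.1 and 9.2]{H}, up to two necessary corrections. The operator $H^{a,v}$ is nonnegative for $v\ge0$, but in general only bounded below. And the inclusion $\cC_L\subset\dom H^{a,v}$ has to be replaced by (ii), as the next example shows.
\end{remark}

\begin{example}\label{Ex:counter}
Let $Y$ be Brownian motion on $\mathbb{R}^2$, $v=0$ and $a(x)=|x|^{-3/2}\mathbf{1}_{\{|x|<1\}}(-x_2,x_1)$. This field is square integrable. It satisfies $\partial^\ast a=0$, because $a\cdot\nabla\varphi$ is a radial function times the angular derivative of $\varphi$. So all hypotheses of \cite[Theorem 9.2]{H} hold. Let $f\in C_c^\infty(\mathbb{R}^2)\subset\cC_L$ equal $1$ on the unit disc. On this disc (\ref{E:pointwise}) equals $\frac12|a|^2=\frac1{2|x|}$, which is not square integrable. Hence $f\notin\dom H^{a,0}$.
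\end{example}

\begin{proof}[Proof of Theorem \ref{T:forms}]
By Lemma \ref{L:electric} we may assume $v=0$. For $f\in L^2$ put $D_t:=e^{iS_t}f(Y_t)-f(Y_0)$. Expanding the square and using the symmetry of $P^{a,0}_t$, we get $\|D_t\|_t^2=\frac1t\langle f-P_t^{a,0}f,f\rangle$, which tends to $\cQ^{a,0}(f)$. If $f\in\cF_b$ and $b\in\Omega^1$ is real, then
\[\big|\|D_t\|_t-\|d_bf\|_t\big|\le\|f\|_{\sup}\,\|S_t-b(Y_0,Y_t)\|_t .\]
As $t\to0$, Lemma \ref{L:key} gives
\[\big|\cQ^{a,0}(f)^{1/2}-\cE^b(f)^{1/2}\big|\le\|f\|_{\sup}\,\|a-b\|_\cH .\]
Letting $b\to a$ we obtain $\cQ^{a,0}(f)=\cE^a(f)<\infty$, and we polarize. Conversely, if $f\in\dom\cQ^{a,0}$ is bounded, then $\|df\|_t\le\|D_t\|_t+\|f\|_{\sup}\|S_t\|_t$ stays bounded as $t\to0$. Hence $f\in\cF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Ham}]
Let $\psi$ be the right hand side of (\ref{E:pointwise}). Its summands are in $L^1$, since $f,\partial^\ast a\in L^2$ and $|\rho|\le\frac12\|f\|_{\sup}\,a_j^2+|a_j||df|\in L^1(J)$. Let $g\in\cF_b$. As $a$ is real, the Leibniz rule gives
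\begin{multline*}
\langle(\partial_c+ia_c)f,(\partial_c+ia_c)g\rangle_{\cH_c}\\
=\langle\partial_cf,\partial_cg\rangle_{\cH_c}+i\langle a_c,\partial_c(\overline fg)\rangle_{\cH_c}+\big\langle\Gamma_c(a_c)f-2i\Gamma_c(\partial_cf,a_c),g\big\rangle .
\end{multline*}
As $a_j$ is antisymmetric, at $J$-a.e.\ $(x,y)$ we have
\[d_{a_j}f\;\overline{d_{a_j}g}=df\,\overline{dg}+ia_j\,d(f\overline g)+\rho(x,y)\overline{g(x)}+\rho(y,x)\overline{g(y)} .\]
Integrate the second identity against $J$ and add it to the first. The first terms on the right add up to $\cE(f,g)=-\langle Lf,g\rangle$, and the second terms to $i\langle a,\partial(\overline fg)\rangle_\cH=i\langle(\partial^\ast a)f,g\rangle$. Thus
\begin{equation}\label{E:psi}
\cE^a(f,g)+\langle vf,g\rangle=\langle\psi,g\rangle,\quad g\in\cF_b .
\end{equation}
The left hand side of (\ref{E:psi}) is the right hand side of (\ref{E:weak}). Indeed, the $J$-integrable function $d_{a_j}f\,\overline{d_{a_j}g}$ equals $k(x,y)+k(y,x)$ for the bounded function $k(x,y):=(f(x)-e^{ia_j(x,y)}f(y))\overline{g(x)}$. So its integral over a symmetric set $U$ with $J(U)<\infty$ is $2\int_Uk\,dJ$, and we let $U$ increase.

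Now let $\varphi\in L^2\cap L^\infty$ and $s>0$. Then $P_s^{a,v}\varphi$ is a bounded element of $\dom H^{a,v}$, so it lies in $\cF^v_b$ by Theorem \ref{T:forms}. Also $f\in\cF_b^v$. By Theorem \ref{T:forms}, (\ref{E:psi}) and Lemma \ref{L:semigroup},
\[-\frac{d}{ds}\langle f,P_s^{a,v}\varphi\rangle=\cQ^{a,v}(f,P_s^{a,v}\varphi)=\langle\psi,P_s^{a,v}\varphi\rangle=\langle P_s^{a,v}\psi,\varphi\rangle .\]
Since $\varphi$ is arbitrary, integration yields
\[\frac1t(f-P_t^{a,v}f)=\frac1t\int_0^tP_s^{a,v}\psi\,ds .\]
As $t\to0$ this converges to $\psi$ in $L^1$, which proves (i). If $\psi\in L^2$, it also converges in $L^2$. Conversely, if it converges in $L^2$, the limit must be $\psi$. This proves (ii).

For (iii) let $f\in\cC_L$, so that $q_t:=\frac1t(P_tf-f)$ converges uniformly to some $q$. Choose $\chi\in\cC$ with $\chi=1$ on $\supp f$, and let $K:=\supp\chi$. Then
\[\int_{X\setminus K}|q_t|\,d\mu\le\frac{\|f\|_{\sup}}t\,\PP_\mu(Y_0\notin K,\ Y_t\in\supp f)\le2\|f\|_{\sup}\|d\chi\|_t^2\le2\|f\|_{\sup}\,\cE(\chi).\]
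As $\mu(K)<\infty$, the functions $q_t$ stay bounded in $L^1$. Hence $q\in L^1$ by Fatou's lemma, and $\|q_t-q\|_{L^2}^2\le\|q_t-q\|_{L^1}\|q_t-q\|_{\sup}\to0$. So $f\in\dom L$ and $Lf=q\in L^1$.
\end{proof}

This completes the proof of the main result. We add that Theorem \ref{T:forms} also tells which closed extension is produced by (\ref{E:FKI}).

\begin{corollary}
If $a\in\cH_a$ is real and $v$ is locally integrable and bounded below, then $\cQ^{a,v}$ is the closure of $(\cE^{a,v},\cC)$.
\end{corollary}

\begin{proof}
The space $\cF_b^v$ contains $(H^{a,v}+1)^{-1}(L^2\cap L^\infty)$, so it is dense in $\dom\cQ^{a,v}$. It is spanned by its nonnegative elements. Given such an element $f$, choose $\varphi_n\in\cC$ with $0\le\varphi_n\le\|f\|_{\sup}$, $\sup_n\cE(\varphi_n)<\infty$ and $\varphi_n\to f$ in $L^2$. Then $\varphi_m\wedge\varphi_n\to f\wedge\varphi_n$ as $m\to\infty$, and $f\wedge\varphi_n\to f$ as $n\to\infty$, both in $L^2$. Each of these sequences is $\cE$-bounded and dominated by an element of $\cF_b^v$. Since $\|\partial_ah\|\le\cE(h)^{1/2}+\|h\|_{\sup}\|a\|_\cH$, each is bounded in $\dom\cQ^{a,v}$ and therefore converges weakly there. The closure of $\cC$ is weakly closed, so it contains $f$.
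\end{proof}

\end{document}
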